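\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{stw}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{uw}[tw]{Remark}
\newtheorem{prz}[tw]{Example}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\XX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Necessary and sufficient conditions for solvability of semilinear
equations with Dirichlet operator and smooth measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $-Au=f(\cdot,u)+\mu$, where $A$ is the operator of a
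transient regular Dirichlet form and $\mu$ is a smooth measure with finite
potential. We prove that it is solvable for every $\mu$ if $f$ satisfies a sign
condition and an openness condition, which is weaker than quasi-integrability.
Neither monotonicity of $f$ nor any compactness property of $A$ is required.
For monotone $f$ the two conditions are also necessary. If, moreover, the
associated process does not return to its starting point, then
quasi-integrability itself is necessary. Examples show that the last assertion
fails in dimension one and that the existence theorem fails for systems of two
equations.
\end{abstract}
{\em Keywords:} Semilinear elliptic equation, Dirichlet form, Smooth measure,
Sign condition, Quasi-integrability.
\medskip\\
{\em Mathematics Subject Classification (2020):} Primary 35J61, 35R06;
Secondary 31C25, 60J45.

\section{Introduction}

Let $(\EE,D[\EE])$ be a transient regular symmetric Dirichlet form on
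$L^2(E;m)$, where $E$ is a locally compact separable metric space and $m$ is a
Radon measure with full support. We denote by $A$ its generator and by
$(X,P_x)$ its Hunt process, with life-time $\zeta$. This paper is concerned
with the question for which $f:E\times\BR\to\BR$ the equation
\begin{equation}\label{eq}
-Au=f(\cdot,u)+\mu
\end{equation}
can be solved for all smooth measures $\mu$ with finite potential.

Let $A^\mu$ be the continuous additive functional with Revuz measure $\mu$ and
let $R\mu(x)=E_xA^\mu_\zeta$. We identify a function $g$ with the measure
$g\cdot m$ and write $f_u=f(\cdot,u)$. Let $\RR$ be the space of signed smooth
measures such that $R|\mu|<\infty$ $m$-a.e. It contains the space $\MM_{0,b}$
of bounded smooth measures. Put
\[
\PP=\{R\mu:\mu\in\RR\},\qquad
\DD(f)=\{w\in\PP:R|f_w|<\infty\ m\mbox{-a.e.}\}.
\]
Following Klimsiak and Rozkosz \cite{KR1}, by a (probabilistic) solution of
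\eqref{eq} with $\mu\in\RR$ we mean a function $u\in\DD(f)$ such that
$u=Rf_u+R\mu$ q.e. The main theorem of \cite{KR1} gives a unique solution when
$R|f(\cdot,0)|<\infty$ $m$-a.e. and
\begin{enumerate}
\item[(A1)] $f$ is Borel measurable, and continuous in the second variable,
\item[(A2)] $f$ is nonincreasing in the second variable,
\item[(A3$'$)] for each $r>0$, $t\mapsto F_r(X_t)$ is locally integrable on
$[0,\infty)$ $P_x$-a.s. for q.e. $x$, where $F_r=\sup_{|y|\le r}|f(\cdot,y)|$.
\end{enumerate}
In \cite{KR2} this theorem was carried over to quasi-regular forms.

Much of the work on \eqref{eq} aims at replacing (A2) by a sign condition. For
the Laplacian, following Brezis and Strauss \cite{BS}, this was done by
Gallou\"et and Morel \cite{GM} for integrable $F_r$ and by Orsina and Ponce
\cite{OP1} for quasi-integrable $F_r$. For general forms, the results known to
us need an additional assumption on the operator. Klimsiak \cite{K1}, who also
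treats systems, assumes a compactness property of the resolvent. In \cite{KR3}
sequences of bounded energy are required to have $m$-a.e. convergent
subsequences. In \cite{K4}, where nonsmooth measures are allowed, $A$ must have
a Green function.

We remove the assumption on the operator and, in the monotone case, determine
exactly how much integrability is needed. Call a function $V$
{\em quasi-integrable} if the measure $|V|\cdot m$ is smooth (in \cite{K4} such
functions are called locally quasi-integrable). Our hypotheses are the
following.
\begin{enumerate}
\item[(S)] There are $w_0\in\PP$ and a nonnegative function $g\in\RR$ such that
$\sgn(y-w_0(x))f(x,y)\le g(x)$ for all $x\in E$, $y\in\BR$.
\item[(O)] For every $w\in\DD(f)$ there is a quasi-continuous function
$\varepsilon$, strictly positive q.e., such that
$x\mapsto\sup_{|y-w(x)|\le\varepsilon(x)}|f(x,y)|$ is quasi-integrable.
\item[(Q)] $F_r$ is quasi-integrable for every $r>0$.
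\end{enumerate}
We will see that (A3$'$) implies (Q) and (Q) implies (O). Under (A1) and (A2),
condition (S) only says that $\DD(f)\neq\emptyset$.

Our first result (Theorem \ref{th.ex}) is that under (A1), (S) and (O) equation
\eqref{eq} has a smallest and a largest solution for every $\mu\in\RR$. It
remains true without transience (Remark \ref{rem.rec}). The second result
(Theorem \ref{th.iff}) is that for $f$ satisfying (A1) and (A2),
\[
\eqref{eq}\mbox{ is solvable for every }\mu\in\RR
\quad\Longleftrightarrow\quad\mbox{(S) and (O) hold}.
\]
Condition (O) involves the set $\DD(f)$, and one would prefer a criterion which
can be read off from the functions $f(\cdot,y)$. We obtain it under the
assumption
\begin{enumerate}
\item[(P)] $P_x(X_t=x\mbox{ for some }t>0)=0$ for q.e. $x\in E$.
\end{enumerate}
It is satisfied by the Laplacian in dimension $d\ge2$ and by
$\Delta^{\alpha/2}$ with $\alpha\le d$. The third result (Theorem \ref{th.Q})
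is that under (P), (A1) and (A2),
\[
\eqref{eq}\mbox{ is solvable for every }\mu\in\RR
\quad\Longleftrightarrow\quad\DD(f)\neq\emptyset\mbox{ and (Q) holds}.
\]
In \cite{KR1} the integrability hypotheses are called minimal. The above
equivalence shows in what sense this is so. It is false for $A=d^2/dx^2$, where
our theorem applies to some $f$ violating (Q). For nonmonotone $f$ we prove
only that (S) and (O) are sufficient. Nonsymmetric forms and nonsmooth measures
are not considered.

The existence proof uses only monotone limits, which is why no compactness is
needed. We truncate $f$ from below and from above, as in the theory of reduced
measures \cite{BMP,K4}, and remove the truncations one at a time. Under (A1)
and (S) alone the limit solves \eqref{eq} up to a defect measure. This measure
lives on the set where the graph of $u$ touches a nonintegrable singularity of
$f$, and (O) says that this set is exceptional. For local operators and
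monotone absorption, solutions with an additional measure on a contact set are
known from the work of Wittbold \cite{W}; see also \cite{AIMT,DPP}.

To prove that (Q) is necessary we must show that some $w\in\DD(f)$ touches the
singularity, however fast $f$ blows up there. A related phenomenon was found by
Dupaigne, Ponce and Porretta \cite{DPP} for the Laplacian and nonlinearities
with a vertical asymptote. Our proof combines Baire's theorem with a random
concentration of a measure on small clusters, in the spirit of the
homogenization example of Cioranescu and Murat \cite{CM}.

Sections \ref{sec2} and \ref{sec3} contain auxiliary results on potentials and
on contact sets. The three theorems are proved in Sections \ref{sec4},
\ref{sec5} and \ref{sec6}. In Section \ref{sec7} we give applications and show
that for systems the compactness assumption of \cite{K1} cannot be omitted.

\section{Potentials of smooth measures}\label{sec2}

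We use the terminology of \cite{FOT}. Quasi-continuous functions are taken
Borel and finite. Relations between them, and inclusions between subsets of
$E$, are understood to hold q.e. The abbreviation ``a.s.'' means $P_x$-a.s. for
q.e. $x$. A function is called excessive if it is excessive for the restriction
of $X$ to the complement of some properly exceptional set. By $\RR^+$ we denote
the positive cone of $\RR$, by $\FF_e$ the extended Dirichlet space, and we put
$T_k(y)=\max\{-k,\min\{y,k\}\}$.

The first three of the following facts are taken from
\cite[Lemmas 4.2, 4.3, 5.4 and Propositions 5.9, 5.13]{KR1}. The fourth is the
usual Feynman--Kac identity.
\begin{enumerate}
\item[(R1)] $\MM_{0,b}\subset\RR$. If $\mu\in\RR$, then $R|\mu|<\infty$ q.e.
and $R\mu$ is quasi-continuous.
\item[(R2)] If $\mu_1,\mu_2\in\RR^+$ and $R\mu_1\le R\mu_2$, then
$\mu_1(E)\le\mu_2(E)$.
\item[(R3)] If $\mu\in\MM_{0,b}$, then $T_k(R\mu)\in\FF_e$ and
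$\EE(T_k(R\mu),T_k(R\mu))\le k\|\mu\|_{TV}$.
\item[(R4)] Let $\mu\in\RR$ and let the function $c\ge0$ be bounded or belong
to $\RR$. Then $v(x)=E_x\int_0^\zeta\exp(-\int_0^tc(X_s)\,ds)\,dA^\mu_t$
satisfies $R(c|v|)\le R|\mu|$ and $v=R(\mu-cv)$.
\end{enumerate}
If $w=R\mu\in\PP$, then by the Markov property
\begin{equation}\label{mart}
w(X_t)=E_x(A^\mu_\infty|\FF_t)-A^\mu_t,\quad t\ge0.
\end{equation}
Thus $w(X)$ is a semimartingale of class (D) which tends to $0$ in $L^1$. By
uniqueness of its canonical decomposition, $w$ determines $\mu$, and we write
$\mu=-Aw$. If $w\ge0$, then $R\mu^-\le R\mu^+$. Hence, by (R2),
\begin{equation}\label{tv}
w\ge0,\quad -Aw\le\beta\in\RR^+\quad\Longrightarrow\quad
\|Aw\|_{TV}\le2\beta(E).
\end{equation}

\begin{lm}\label{lm.mon}
Let $\beta\in\RR^+$.
\begin{enumerate}
\item[\rm(i)] If $p$ is excessive and $p\le R\beta$, then $p=R\lambda$ for some
$\lambda\in\RR^+$.
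\item[\rm(ii)] If $\{u_n\}\subset\PP$ is a monotone sequence, $u_n\ge0$ and
$-Au_n\le\beta$, then its limit $u$ belongs to $\PP$ and $-Au\le\beta$.
\end{enumerate}
\end{lm}
\begin{proof}
(i) By \cite[Theorem IV.3.13]{BG}, a finite excessive function $p$ is the
potential of a positive continuous additive functional if
$E_xp(X_{\tau_n})\to E_xp(X_\tau)$ whenever stopping times $\tau_n$ increase to
$\tau\le\infty$. In view of the Revuz correspondence, and since $p(X)$ is of
class (D), it is enough to show that $p(X_{\tau_n})\to p(X_\tau)$ a.s.

The function $p$ is finely continuous, hence quasi-continuous
\cite[Theorem 4.6.1]{FOT}. On $\{\tau<\zeta\}$ the convergence therefore
follows from the quasi-left continuity of $X$. By the same property, the event
$\{\tau\ge\zeta\}$ belongs to $\mathcal G=\bigvee_n\FF_{\tau_n}$. By
\eqref{mart},
$R\beta(X_{\tau_n})\to E_x(A^\beta_\infty-A^\beta_\tau|\mathcal G)$, and the
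limit vanishes on this event. So there $p(X_{\tau_n})\to0=p(X_\tau)$.

(ii) The functions $R\beta-u_n$ are excessive and bounded by $R\beta$. An
increasing limit of excessive functions is excessive. A decreasing limit agrees
with an excessive function outside a semipolar set \cite[Theorem II.3.6]{BG},
and semipolar sets are exceptional \cite[Theorem 4.1.3]{FOT}. Hence (i) applies
to $R\beta-u$.
\end{proof}

The next lemma is a form of Kato's inequality (cf. \cite{K2}).

\begin{lm}\label{lm.kato}
Let $w=R\lambda\in\PP$, let $a\ge0$ be a constant and let $s$ be a Borel
function with $\one_{\{w>a\}}\le s\le\one_{\{w\ge a\}}$. Then $(w-a)^+\in\PP$
and $-A(w-a)^+\le s\lambda$. In particular,
\begin{enumerate}
\item[\rm(i)] if $\lambda\le0$ on $\{w>a\}$, then $w\le a$,
\item[\rm(ii)] if $w\ge0$, then $\lambda\le0$ on $\{w=0\}$,
\item[\rm(iii)] if $\theta$ is Borel, $|\theta|\le1$ and $\theta w=|w|$, then
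$|w|\le R(\theta\lambda)$.
\end{enumerate}
\end{lm}
\begin{proof}
Put $Y=w(X)$. By the Tanaka--Meyer formula, $(Y-a)^+-\int H\,dY$ is increasing
for $H=\one_{\{Y_->a\}}$ and for $H=\one_{\{Y_-\ge a\}}$. The same is then true
for their predictable convex combination
\[
H_t=\one_{\{Y_{t-}>a\}}+s(X_{t-})\one_{\{Y_{t-}=a\}}.
\]
We have $H_t=s(X_t)$ for all but countably many $t$, and $A^\lambda$ is
continuous. Hence $(Y-a)^++A^{s\lambda}$ is a local submartingale of class (D),
and so a submartingale. Let $p=R(s\lambda)-(w-a)^+$. By \eqref{mart}, $p(X)$ is
a right continuous supermartingale tending to $0$ in $L^1$. Thus $p$ is
excessive. Since $p\le R|\lambda|$, Lemma \ref{lm.mon}(i) gives the main
assertion. For (i) and (ii) take $s=\one_{\{w>a\}}$, with $a=0$ in (ii). For
(iii) take $a=0$, $s=(1+\theta)/2$ and use $|w|=2w^+-w$.
\end{proof}

\begin{lm}\label{lm.loc}
Let $y_n,y,h\in\PP$, $|y_n|\le h$ and $y_n\to y$ q.e. If $-Ay_n\ge0$ on a Borel
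quasi-open set $W$ for every $n$, then $-Ay\ge0$ on $W$.
\end{lm}
\begin{proof}
Let $\lambda=-Ay$ and $\tau=\inf\{t\ge0:X_t\notin W\}$. The processes
$y_n(X_{t\wedge\tau})$ are supermartingales, and by dominated convergence so is
$y(X_{t\wedge\tau})$. By \eqref{mart} and uniqueness of the Doob--Meyer
decomposition, $A^\lambda$ increases on $[0,\tau]$. Integrating $\one_B(X)$
with respect to $A^\lambda$, where $B$ is a negative set in the Hahn
decomposition of $\lambda$, we get $A^{\lambda^-}_\tau=0$ a.s.

Up to a countable set, $\{t:X_t\in W\}$ is covered by the intervals which start
at a rational time and end at the next exit from $W$. By the Markov property
$dA^{\lambda^-}$ charges none of them. Hence $\lambda^-(W)=0$.
\end{proof}

We fix a strictly positive function $\rho$ such that
\[
\int_E\rho\,dm\le1,\qquad R\rho\le1.
\]
To obtain one, take a strictly positive probability density $\rho_0$ and put
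$\rho=\sum_{k\ge1}2^{-k}k^{-1}\rho_0\one_{\{R\rho_0\le k\}}$. The bound on
$R\rho$ follows from Lemma \ref{lm.kato}(i).

\section{Quasi-integrable functions and contact sets}\label{sec3}

For a Borel function $V:E\to[0,\infty)$ let
\[
N(V)=\Big\{x\in E:\int_0^tV(X_s)\,ds=\infty\mbox{ for all }t>0,\
P_x\mbox{-a.s.}\Big\}.
\]
Sets of this kind appear in the study of the strong maximum principle for
Schr\"odinger operators; see \cite{K3,OP2}. By Blumenthal's zero-one law, for
every quasi-open set $W$,
\begin{equation}\label{local}
V_1\le V_2+V_3\mbox{ on }W\quad\Longrightarrow\quad
N(V_1)\cap W\subset N(V_2)\cup N(V_3).
\end{equation}
The function $\phi$ in the next proof is a standard tool; cf.
\cite[Section 5.1]{FOT} and \cite[Section 2]{K4}.

\begin{lm}\label{lm.N}
{\rm(i)} There are $\psi_k^V\in\PP$, $k\ge1$, such that $0\le\psi^V_k\le1$,
$\|A\psi^V_k\|_{TV}\le2$, $V$ is $m$-integrable on $\{\psi^V_k>0\}$, and these
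sets increase to $E\setminus N(V)$.

{\rm(ii)} The following are equivalent: {\rm(a)} $V$ is quasi-integrable;
{\rm(b)} $\int_0^tV(X_s)\,ds<\infty$ for all $t<\zeta$, $P_m$-a.s.;
{\rm(c)} $N(V)$ is exceptional.
\end{lm}
\begin{proof}
(i) Put
\[
\phi(x)=E_x\int_0^\zeta\exp\Big(-\int_0^tV(X_s)\,ds\Big)\rho(X_t)\,dt
\]
and define $\phi_n$ in the same way with $V\wedge n$ in place of $V$. Then
$\phi_n\searrow\phi$, $\phi\le1$ and $N(V)=\{\phi=0\}$. By (R4) and (R2),
$-A\phi_n=\rho-(V\wedge n)\phi_n$ and $\int(V\wedge n)\phi_n\,dm\le1$.
Therefore $\int V\phi\,dm\le1$, and Lemma \ref{lm.mon} shows that $\phi\in\PP$
and $-A\phi\le\rho$. By Lemma \ref{lm.kato} and \eqref{tv}, the functions
$\psi^V_k=(\phi-1/k)^+$ have the required properties.

(ii) The additive functional of a smooth measure is finite before $\zeta$, so
(a) implies (b). If (c) fails, then $X$ hits some compact subset of $N(V)$ with
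positive $P_m$-measure. The strong Markov property at the hitting time
contradicts (b). If (c) holds, then the quasi-continuous function $\phi$ is
positive q.e., so it is bounded away from zero on each member of some
generalized nest of compact sets. Since $V\phi\in L^1(E;m)$, this gives (a).
\end{proof}

From now on $f$ satisfies (A1).

\begin{df}
The upper and lower {\em contact sets} of a quasi-continuous function $w$ are
\[
C_f^+(w)=\bigcap_{j\ge1}N\Big(\sup_{|y-w|\le1/j}f^-(\cdot,y)\Big),\qquad
C_f^-(w)=\bigcap_{j\ge1}N\Big(\sup_{|y-w|\le1/j}f^+(\cdot,y)\Big).
\]
\end{df}

\begin{lm}\label{lm.O}
Condition {\rm(O)} holds iff $C_f^+(w)$ and $C_f^-(w)$ are exceptional for
every $w\in\DD(f)$. In that case, for every $w\in\DD(f)$ there is
$\kappa\in\MM_{0,b}$ such that $\varepsilon=R\kappa$ is strictly positive q.e.
and
\begin{equation}\label{osc}
\omega_\varepsilon:=\sup_{|y-w|\le\varepsilon}|f(\cdot,y)-f_w|\in L^1(E;m).
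\end{equation}
\end{lm}
\begin{proof}
If (O) holds, then \eqref{local} applied on the sets $\{\varepsilon>1/j\}$
shows that the contact sets are exceptional.

Conversely, suppose that they are exceptional for some $w\in\DD(f)$. Put
$V_j=\sup_{|y-w|\le1/j}|f(\cdot,y)|$. By \eqref{local}, $\bigcap_jN(V_j)$ is
exceptional. Arrange the functions $\psi_k^{V_j}$ in a single sequence
$\{\psi_i\}_{i\ge1}$. The sets $U_i=\{\psi_i>0\}$ cover $E$. By dominated
convergence there are constants $\delta_i\in(0,1]$ with
$\int_{U_i}\omega_{\delta_i}\,dm\le2^{-i}$. The function
$\varepsilon=\sum_i2^{-i}\delta_i\psi_i$ is positive q.e. and is the potential
of a bounded smooth measure. Since
$\varepsilon(x)\le\sup\{\delta_i:x\in U_i\}$, we have
$\omega_\varepsilon\le\sum_i\one_{U_i}\omega_{\delta_i}$. This proves
\eqref{osc}. As $|f_w|+\omega_\varepsilon$ is quasi-integrable, it also proves
the property required in (O).
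\end{proof}

By Lemma \ref{lm.N}(ii), (A3$'$) implies (Q). Applying \eqref{local} on the
sets $\{|w|<r\}$ we see that under (Q) all contact sets are exceptional, so (Q)
implies (O).

\section{Existence of solutions under the sign condition}\label{sec4}

We call $v\in\DD(f)$ a subsolution of \eqref{eq} if $-Av\le f_v+\mu$, and a
supersolution if the opposite inequality holds. We begin with dominated
nonlinearities, for which we use the Lipschitz approximation familiar from the
theory of backward stochastic equations \cite{LS}.

\begin{lm}\label{lm.dom}
Let $\mu\in\RR$ and assume that $|f(x,y)|\le b(x)$ for some function
$b\in\RR^+$. Then \eqref{eq} has a solution which dominates every subsolution.
\end{lm}
\begin{proof}
Put $h=R(b+|\mu|)$, $c=b/(1+h)$ and
\[
f_j(x,y)=\sup_{z\in\BR}\{f(x,z)-jc(x)|y-z|\}.
\]
Then $f_j$ satisfies (A1), $|f_j|\le b$, the function
$y\mapsto f_j(x,y)+jc(x)y$ is nondecreasing, and
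$f_j(x,\cdot)\searrow f(x,\cdot)$ locally uniformly.

Fix $j$. Starting from $v_0=h$, define $v_{i+1}$ by (R4) as the solution of
\begin{equation}\label{iter}
-Av_{i+1}=f_j(\cdot,v_i)+jc(v_i-v_{i+1})+\mu.
\end{equation}
We claim that $v_i\le h$, that $v_i$ is a supersolution for $f_j$, and that it
dominates every subsolution $v$ for $f_j$. This is clear for $i=0$. Assume it
for some $i$. As $-h$ is a subsolution, $c|v_i|\le b$, so $v_{i+1}$ is well
defined. For both $z=v_{i+1}-v_i$ and $z=v-v_{i+1}$ we have $-Az\le-jcz$, and
hence $z\le0$ by Lemma \ref{lm.kato}(i). Since $v_{i+1}\le v_i$, the right-hand
side of \eqref{iter} is at least $f_j(\cdot,v_{i+1})+\mu$. The claim follows.

By dominated convergence, $u_j=\lim_iv_i$ solves the equation with $f_j$, and
it dominates all subsolutions of that equation. In particular, $u_j\ge u_{j+1}$
and $u_j$ dominates all subsolutions of \eqref{eq}. Using dominated convergence
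again, we see that $\lim_ju_j$ is the required solution.
\end{proof}

\begin{df}
We say that $u\in\DD(f)$ is a {\em relaxed solution} of \eqref{eq} with
{\em defect} $\nu\in\RR$ if
\[
-Au=f_u+\mu-\nu,
\]
$\nu^+$ is carried by $C_f^+(u)$ and $\nu^-$ is carried by $C^-_f(u)$.
\end{df}

Solutions are precisely the relaxed solutions with zero defect.

\begin{lm}\label{lm.est}
Assume {\rm(S)} with $w_0=0$. If $u$ is a relaxed solution with defect $\nu$,
then $-Au^\pm\le|\mu|+g$ and
\begin{equation}\label{est}
|u|+R|f_u|+R|\nu|\le R(|\mu|+2g).
\end{equation}
\end{lm}
\begin{proof}
By (S) and continuity, $f^-(\cdot,y)\le g$ for $y\le0$ and $f^+(\cdot,y)\le g$
for $y\ge0$. Hence, by \eqref{local}, $C_f^+(u)\subset\{u\ge0\}$ and
$C_f^-(u)\subset\{u\le0\}$. Thus $\nu\ge0$ on $\{u>0\}$ and $\nu\le0$ on
$\{u<0\}$, and the first assertion follows from Lemma \ref{lm.kato}. Let
$\theta=\sgn u$ on $\{u\neq0\}$ and let $\theta$ be the sign of $\nu$ on
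$\{u=0\}$. Then $\theta\nu=|\nu|$ and $\theta f_u\le2g-|f_u|$, so \eqref{est}
follows from Lemma \ref{lm.kato}(iii).
\end{proof}

\begin{stw}\label{pr.stab}
Assume {\rm(S)} with $w_0=0$. Let $f_n$ satisfy {\rm(A1)},
$f_n^\pm\le f^\pm$, and let $f_n(x,\cdot)\to f(x,\cdot)$ locally uniformly for
every $x$. If $u_n$ is a relaxed solution for the data $(f_n,\mu)$ and the
sequence $\{u_n\}$ is monotone, then its limit $u$ is a relaxed solution for
$(f,\mu)$.
\end{stw}
\begin{proof}
Each $f_n$ satisfies (S) with the same $g$. By Lemmas \ref{lm.est} and
\ref{lm.mon}(ii), $u^+$ and $u^-$ belong to $\PP$. By \eqref{est} and Fatou's
lemma, $u\in\DD(f)$. Put $\nu=f_u+\mu+Au$ and let $\nu_n$ be the defect of
$u_n$.

Fix a rational $\delta>0$ and $k\ge1$, and set
\[
V=\sup_{|y-u|\le2\delta}f^-(\cdot,y),\qquad
W=\{\psi^V_k>0\}\cap\{|u_k-u|<\delta\}.
\]
The set $W$ is quasi-open. Let $n\ge k$. By monotonicity $|u_n-u|<\delta$ on
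$W$, so
\[
\sup_{|y-u_n|\le\delta}f_n^-(\cdot,y)\le V\quad\mbox{on }W.
\]
Since $W$ does not meet $N(V)$, it follows from \eqref{local} that it does not
meet $C^+_{f_n}(u_n)$. Hence $\nu_n\le0$ on $W$.

The functions $b_n=\one_W(f_u-f_n(\cdot,u_n))^+$ tend to zero and are dominated
by $|f_u|+\one_WV\in\RR$. Therefore the functions
\[
y_n=u_n-R(f_u+\mu)+Rb_n
\]
converge q.e. to $-R\nu$, and $|y_n|$ is bounded by a fixed element of $\PP$.
On $W$ we have $-Ay_n=f_n(\cdot,u_n)-f_u+b_n-\nu_n\ge0$. By Lemma \ref{lm.loc},
$\nu\le0$ on $W$.

As $\delta$ and $k$ vary, the countably many sets $W$ cover
$E\setminus C^+_f(u)$. Thus $\nu^+$ is carried by $C_f^+(u)$. The same argument
applied to $-u$ and $-f(x,-y)$ shows that $\nu^-$ is carried by $C_f^-(u)$.
\end{proof}

\begin{tw}\label{th.ex}
Assume {\rm(A1)} and {\rm(S)}, and let $\mu\in\RR$.
\begin{enumerate}
\item[\rm(i)] Equation \eqref{eq} has a relaxed solution.
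\item[\rm(ii)] If {\rm(O)} holds, in particular if {\rm(Q)} holds, then
\eqref{eq} has a solution. Among its solutions there is a smallest and a
largest one.
\end{enumerate}
\end{tw}
\begin{proof}
Replacing $u$, $f(x,y)$, $\mu$ by $u-w_0$, $f(x,y+w_0(x))$, $\mu+Aw_0$, we may
assume that $w_0=0$.

(i) Take a strictly positive function $b\in\RR$ and for $n,k\ge1$ put
$f_{n,k}=\max\{-nb,\min\{f,kb\}\}$. Let $u_{n,k}$ be the solution for
$(f_{n,k},\mu)$ given by Lemma \ref{lm.dom}. Since it dominates all
subsolutions, it decreases in $n$ and increases in $k$. By Proposition
\ref{pr.stab}, $u_k=\lim_nu_{n,k}$ is a relaxed solution for
$(\min\{f,kb\},\mu)$. The sequence $\{u_k\}$ increases, so by the same
proposition $u=\lim_ku_k$ is a relaxed solution of \eqref{eq}.

(ii) By Lemma \ref{lm.O}, every relaxed solution is a solution, so solutions
exist. Given two solutions $v_1,v_2$, take $b=\rho+|f_{v_1}|+|f_{v_2}|$ in (i).
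Then $v_1,v_2$ solve all the truncated equations, and hence
$u\ge\max\{v_1,v_2\}$. Consequently, the $m$-essential supremum of all
solutions is the limit of an increasing sequence of solutions. By Proposition
\ref{pr.stab} with $f_n=f$, this limit is a solution. It dominates each
solution $m$-a.e., and so q.e. by quasi-continuity. The smallest solution is
obtained by symmetry.
\end{proof}

\begin{uw}
By \eqref{mart}, for every solution $u$ the process $u(X)$ is of class (D) and
solves the backward equation considered in \cite{KR1}. If $w_0=0$,
$g\in L^1(E;m)$ and $\mu\in\MM_{0,b}$, then \eqref{est}, (R2) and (R3) give
$T_k(u)\in\FF_e$ and
\[
\|f_u\|_{L^1}\le\|\mu\|_{TV}+2\|g\|_{L^1},\qquad
\EE(T_k(u),T_k(u))\le2k(\|\mu\|_{TV}+\|g\|_{L^1}).
\]
By \cite[Proposition 5.3]{KR1}, $u$ is then a solution in the sense of duality.
In particular, the existence theorem of \cite{KR3} holds without its additional
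assumption on the form.
\end{uw}

\begin{uw}\label{rem.rec}
Theorem \ref{th.ex}(ii) holds for nontransient forms as well. Let $E_c$, $E_d$
be the conservative and dissipative parts of $E$. They are invariant, and
$Rb\in\{0,\infty\}$ a.e. on $E_c$ for every $b\ge0$ (see
\cite[Section 1.6]{FOT}). If $\beta\in\RR^+$ and $R_1\beta$ is its
$1$-potential, then $R\beta=R_1\beta+R(R_1\beta)$ is finite, which forces
$R\beta=0$ on $E_c$. So all elements of $\PP$ and $\RR$ vanish on $E_c$, and by
(S) so does $f(\cdot,0)$, $m$-a.e. It remains to apply the theorem to
$\one_{E_d}f$ and the transient regular form
$\EE(u,v)+\int_{E_c}uv\,dm$, whose process agrees with $X$ on $E_d$.
\end{uw}

\section{Equations with monotone right-hand side}\label{sec5}

In this section $f$ satisfies (A1) and (A2). Then (S) is equivalent to
$\DD(f)\neq\emptyset$: one can take any $w_0\in\DD(f)$ and $g=|f_{w_0}|$.
Moreover,
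\begin{equation}\label{order}
C_f^+(w)\subset\{w\ge v\},\qquad C_f^-(w)\subset\{w\le v\},\qquad
v,w\in\DD(f).
\end{equation}
Indeed, $\sup_{|y-w|\le\delta}f^-(\cdot,y)\le|f_v|$ on the quasi-open set
$\{w+\delta<v\}$, so the first inclusion follows from \eqref{local}. The second
is symmetric.

\begin{stw}\label{pr.uniq}
Assume that $\DD(f)\neq\emptyset$. For every $\mu\in\RR$ there is exactly one
relaxed solution. If $u_i$ is the relaxed solution for $\mu_i$ and $\nu_i$ is
its defect, $i=1,2$, then
\begin{equation}\label{contr}
|u_1-u_2|+R|f_{u_1}-f_{u_2}|+R|\nu_1-\nu_2|\le R|\mu_1-\mu_2|.
\end{equation}
The defect vanishes iff \eqref{eq} has a subsolution and a supersolution.
\end{stw}
\begin{proof}
Existence follows from Theorem \ref{th.ex}. By \eqref{order},
$\nu_1\ge0\ge\nu_2$ on $\{u_1>u_2\}$, and the opposite inequalities hold on
$\{u_1<u_2\}$. Let $\theta=\sgn(u_1-u_2)$ on these sets and let $\theta$ be the
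sign of $\nu_1-\nu_2$ elsewhere. Then $\theta(\nu_1-\nu_2)=|\nu_1-\nu_2|$ and
$\theta(f_{u_1}-f_{u_2})=-|f_{u_1}-f_{u_2}|$. Lemma \ref{lm.kato}(iii) gives
\eqref{contr}, and hence uniqueness.

Let $u$ be the relaxed solution, $\nu$ its defect and $v$ a supersolution. For
$z=v-u$ we have $-Az\ge f_v-f_u+\nu$. By (A2) and \eqref{order} the right-hand
side is nonnegative on $\{z<0\}$, so $z\ge0$ by Lemma \ref{lm.kato}(i). Now
$\nu\le0$ on $\{z>0\}$ by \eqref{order}, and $\nu\le-Az\le0$ on $\{z=0\}$ by
Lemma \ref{lm.kato}(ii). Thus $\nu\le0$. In the same way a subsolution gives
$\nu\ge0$. The converse is trivial.
\end{proof}

For operators with a Green function, solvability in the presence of a
subsolution and a supersolution is proved in \cite{K4}.

\begin{tw}\label{th.iff}
Under {\rm(A1)} and {\rm(A2)} the following are equivalent.
\begin{enumerate}
\item[\rm(a)] Equation \eqref{eq} has a solution for every $\mu\in\RR$.
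\item[\rm(b)] Equation \eqref{eq} has a solution for every $\mu\in\MM_{0,b}$.
\item[\rm(c)] Conditions {\rm(S)} and {\rm(O)} hold.
\item[\rm(d)] $\DD(f)\neq\emptyset$ and for every $w\in\DD(f)$ there are
$w_1,w_2\in\DD(f)$ such that $w_1<w<w_2$ q.e.
\end{enumerate}
The solution is unique whenever it exists.
\end{tw}
\begin{proof}
Each of the conditions implies that $\DD(f)\neq\emptyset$. Uniqueness follows
from Proposition \ref{pr.uniq}.

Clearly (a) implies (b). Assume (b). Given $\mu\in\RR$, choose a generalized
nest $\{K_n\}$ with $|\mu|(K_n)<\infty$. By \eqref{contr}, the defect $\nu$
corresponding to $\mu$ satisfies
$R|\nu|\le R(\one_{E\setminus K_n}|\mu|)\to0$. This gives (a).

By Theorem \ref{th.ex}, (c) implies (a). Suppose that (O) fails. By Lemma
\ref{lm.O}, some $w\in\DD(f)$ has a nonexceptional contact set, say
$C^+_f(w)$. Let $\nu$ be the equilibrium measure of a compact subset of
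$C^+_f(w)$ of positive capacity. Then $w$ is a relaxed solution for
$\mu=-Aw-f_w+\nu$, with defect $\nu\neq0$. Since the relaxed solution is
unique, \eqref{eq} has no solution for this $\mu$. Thus (a) implies (c).

If (c) holds, then $w\pm\varepsilon\in\DD(f)$ for the function $\varepsilon$ of
Lemma \ref{lm.O}, which gives (d). If (d) holds, then by \eqref{order} the
contact sets of every $w\in\DD(f)$ are exceptional, which gives (c).
\end{proof}

\section{Necessity of quasi-integrability}\label{sec6}

We write $\|v\|=\EE(v,v)^{1/2}$ for the norm of the Hilbert space $\FF_e$ and
recall some standard facts (see \cite[Sections 2.2, 2.3 and 4.3]{FOT}). If
$\lambda$ belongs to the class $S_0^{(0)}$ of positive measures of finite
$0$-order energy, then $R\lambda\in\FF_e$ and
$\EE(R\lambda,v)=\int v\,d\lambda$ for $v\in\FF_e$. This class contains all
finite positive smooth measures with bounded potential. Every positive smooth
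measure belongs to it after restriction to the members of a suitable
generalized nest.

For a compact set $K$ with hitting time $\sigma_K$ put
$H_Kv(x)=E_x[v(X_{\sigma_K});\sigma_K<\infty]$, $e_K=H_K1$ and
\[
\CC_K=\{R\lambda:\lambda\in S_0^{(0)},\ \lambda(E\setminus K)=0\}.
\]
Then $\CC_K$ is a closed convex cone in $\FF_e$ which contains $e_K$. We have
$H_Kv=v$ on $K$, and $H_K$ is an orthogonal projection in $\FF_e$. It fixes the
elements of $\CC_K$ and maps excessive elements of $\FF_e$ into $\CC_K$. If
$p=R\lambda\in\CC_K$, $v\in\FF_e$ and $p\le v$ on $K$, then
$\|p\|^2\le\int v\,d\lambda=\EE(p,v)$, so
\begin{equation}\label{dom}
\|p\|\le\|v\|.
\end{equation}
Finally, let $\pi=\rho\cdot m$. Since $\pi\in S_0^{(0)}$, the space $\FF_e$ is
continuously embedded in $L^1(\pi)$. Hence a bounded sequence in $\FF_e$ which
converges in $L^1(\pi)$ converges weakly in $\FF_e$ to the same limit.

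The following lemma is the only place where (P) is used.

\begin{lm}\label{lm.cluster}
Assume {\rm(P)}. Let $\lambda\neq0$ be a finite positive smooth measure carried
by a compact set $K$, and let $R\lambda\le1/32$. Then there are $q_n\in\CC_K$
such that
\[
q_n\le1,\qquad q_n\to R\lambda\mbox{ in }L^1(\pi),\qquad
\inf_n\|q_n-R\lambda\|>0.
\]
\end{lm}
\begin{proof}
Put $\ell=\lambda(K)$. Let $\Pi_n$ be a finite partition of $K$ into Borel sets
of diameter at most $1/n$.

{\em Step 1.} We show that
\[
\eta_n:=\frac1n+\sum_{C\in\Pi_n}\int_CR(\rho e_{\bar C})\,d\lambda\to0.
\]
Fix $x\in K$ outside a suitable exceptional set, and let $B_n$ be the set of
points of $K$ at distance at most $1/n$ from $x$. If $x\in C\in\Pi_n$, then
\[
R(\rho e_{\bar C})(x)\le E_x\int_0^\infty\rho(X_t)
\one_{\{X_s\in B_n\text{ for some }s>t\}}\,dt.
\]
For fixed $t>0$ the stopping times $\tau_n=\inf\{s>t:X_s\in B_n\}$ increase to
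some $\tau$. The time of the last visit to $K$ is a.s. finite, because
$E_xe_K(X_s)\to0$ as $s\to\infty$. So on the event that all $\tau_n$ are finite
we have $\tau<\infty$, and $X_\tau=x$ by quasi-left continuity. By (P) this
event has probability zero. Since $R\rho\le1$, the assertion follows by
dominated convergence.

{\em Step 2.} Fix $n$. For a positive measure $\sigma$ let $a(\sigma)$ be the
least constant which bounds $R\sigma$ q.e. Call $\sigma\neq0$ {\em balanced} if
it is carried by a single member of $\Pi_n$ and
\[
\|R\sigma\|^2\ge\tfrac18a(\sigma)\sigma(K).
\]
This property is preserved under multiplication by positive constants.

We claim that every nonzero positive $\lambda'\le\lambda$ dominates a balanced
measure. We may assume that $\lambda'$ is carried by one member of $\Pi_n$. Let
$I$ be the infimum of $\|R\sigma\|^2$ over probability measures $\sigma$ having
a bounded density with respect to $\lambda'$. It is positive, because
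$\EE(R\sigma,e_K)=1$. Choose such a measure $\sigma_0$ with
$\|R\sigma_0\|^2\le2I$ and let $\sigma$ be its restriction to
$\{R\sigma_0\le4I\}$. Then $\sigma(K)\ge1/2$ by Chebyshev's inequality, and
$a(\sigma)\le4I$ by Lemma \ref{lm.kato}(i). Hence
\[
\|R\sigma\|^2\ge I\sigma(K)^2\ge\tfrac18a(\sigma)\sigma(K).
\]
A small multiple of $\sigma$ is dominated by $\lambda'$, which proves the
claim.

As long as the remainder is nonzero, choose successively balanced measures
$\lambda_i\le\lambda-\sum_{j<i}\lambda_j$, each with mass at least half the
supremum of the masses available. If the procedure does not stop, these masses
tend to zero, so $\lambda-\sum_i\lambda_i$ dominates no balanced measure and
must vanish. In either case there is $L$ such that
\[
\sum_{i\le L}\lambda_i\le\lambda,\qquad\sum_{i\le L}\lambda_i(K)\ge\ell/2.
\]
Put $a_i=a(\lambda_i)\in(0,1)$ and let $C_i\in\Pi_n$ carry $\lambda_i$. Then
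$R\lambda_i=H_{\bar C_i}R\lambda_i\le a_ie_{\bar C_i}$.

{\em Step 3.} Let $\xi_1,\dots,\xi_L$ be independent $\{0,1\}$-valued random
variables with expectations $\mathbf E\xi_i=a_i$. Put
\[
\Lambda=\lambda+\sum_{i\le L}\Big(\frac{\xi_i}{a_i}-1\Big)\lambda_i,\qquad
S=R\Lambda,\qquad q=H_K(S\wedge1),\qquad z=q-R\lambda.
\]
Then $\Lambda\ge\sum_i\xi_ia_i^{-1}\lambda_i$, $\mathbf E\Lambda=\lambda$,
$q\in\CC_K$ and $q\le1$. If $\xi_i=1$, then $S\wedge1\ge a_i^{-1}R\lambda_i$.
Consequently,
\[
\mathbf E\,\EE(z,S)=\mathbf E\int_K(S\wedge1-R\lambda)\,d\Lambda
\ge\sum_{i\le L}\frac{\|R\lambda_i\|^2}{a_i}-\frac{\ell}{32}\ge\frac{\ell}{32}.
\]
The variables $\xi_i/a_i-1$ are independent and centred, with variance at most
$1/a_i$. Hence
\[
\mathbf E\|S\|^2\le\|R\lambda\|^2+\sum_{i\le L}\frac{\|R\lambda_i\|^2}{a_i}
\le2\ell
\]
and, by the symmetry of $R$,
\[
\mathbf E\int(S-R\lambda)^2\,d\pi
\le\sum_{i\le L}\int e_{\bar C_i}R\lambda_i\,d\pi
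=\sum_{i\le L}\int R(\rho e_{\bar C_i})\,d\lambda_i\le\eta_n.
\]
By these three estimates, the inequality
\begin{equation}\label{real}
\EE(z,S)\ge\frac{\ell}{64}+\frac{\|S\|^2}{256}
+\frac{\ell}{128\eta_n}\int(S-R\lambda)^2\,d\pi
\end{equation}
holds in expectation, and so for some realization. We denote the corresponding
functions by $S_n,q_n,z_n$.

{\em Step 4.} By \eqref{dom}, $\|z_n\|\le2\|e_K\|$. The left-hand side of
\eqref{real} is at most $\|z_n\|\|S_n\|$. It follows first that $\{S_n\}$ is
bounded in $\FF_e$, and then that $\inf_n\|z_n\|>0$ and $S_n\to R\lambda$ in
$L^2(\pi)$. The functions $y_n=|S_n\wedge1-R\lambda|$ are bounded in $\FF_e$
and tend to zero in $L^1(\pi)$, so they tend to zero weakly in $\FF_e$. Since
$|z_n|\le H_Ky_n$ and $v\mapsto\int H_Kv\,d\pi$ is a bounded linear functional
on $\FF_e$, we conclude that $z_n\to0$ in $L^1(\pi)$.
\end{proof}

\begin{tw}\label{th.Q}
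Assume {\rm(P)}, {\rm(A1)} and {\rm(A2)}. Equation \eqref{eq} has a solution
for every $\mu\in\RR$ (equivalently, for every $\mu\in\MM_{0,b}$) iff
$\DD(f)\neq\emptyset$ and $f(\cdot,r)$ is quasi-integrable for every $r\in\BR$.
\end{tw}
\begin{proof}
Under (A2) the last condition is the same as (Q), so sufficiency follows from
Theorem \ref{th.ex}. Suppose that \eqref{eq} is always solvable. By Theorem
\ref{th.iff}, (O) holds and there is $w_0\in\DD(f)$. Assume, contrary to the
assertion, that some $f(\cdot,r)$ is not quasi-integrable. Passing to
$-f(x,-y)$ if necessary, we may assume that $N=N(f^-(\cdot,r))$ is not
exceptional. If $w\in\DD(f)$, then $f^-(\cdot,r)\le|f_w|$ on $\{w>r\}$. Hence,
by \eqref{local},
\begin{equation}\label{obst}
w\le r\mbox{ on }N,\qquad w\in\DD(f).
\end{equation}
Fix a compact set $K\subset N$ of positive capacity on which $w_0$ is bounded.

{\em Step 1: a complete metric space.} Let $\BB$ be the space of all
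$v\in\FF_e\cap\PP$ with $Av\in\MM_{0,b}$, normed by
$\|v\|_\BB=\|v\|+\|Av\|_{TV}$. It is complete, because
$\int|R\kappa|\,d\pi\le\|\kappa\|_{TV}$ for $\kappa\in\MM_{0,b}$. Let $\XX$ be
the set of pairs $(p,v)\in\CC_K\times\BB$ for which the function
\[
w=w_0-e_K+p-v
\]
satisfies $f_w-f_{w_0}\in L^1(E;m)$. We equip $\XX$ with the metric
\[
\|p-p'\|_{L^1(\pi)}+\|v-v'\|_\BB+\|f_w-f_{w'}\|_{L^1(E;m)}.
\]
If $(p,v)\in\XX$, then $w\in\DD(f)$. By \eqref{obst}, $p\le M+v$ on $K$, where
$M=|r|+1+\sup_K|w_0|$. Hence, by \eqref{dom},
\begin{equation}\label{bound}
\|p\|\le M\|e_K\|+\|v\|.
\end{equation}

Let $\{(p_n,v_n)\}$ be a Cauchy sequence in $\XX$. Then $v_n\to v$ in $\BB$ and
$p_n\to p$ in $L^1(\pi)$. By \eqref{bound}, $p_n\to p$ weakly in $\FF_e$, so
$p\in\CC_K$. Along a subsequence the corresponding functions $w_n$ converge to
$w$ $m$-a.e. By (A1), the $L^1$-limit of $f_{w_n}-f_{w_0}$ is therefore
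$f_w-f_{w_0}$. Thus $\XX$ is complete.

The weak convergence just observed also shows that $\Theta(p,v)=\|p\|^2$ is
lower semicontinuous on $\XX$. By Baire's theorem, its points of continuity are
dense. The open set $\{p\neq0\}$ contains $(e_K,0)$. So we can fix a point of
continuity $(p,v)$ of $\Theta$ with $p=R\lambda_0$ and $\lambda_0\neq0$. Let
$w$ be the corresponding function and let $\varepsilon=R\kappa$ be given for
$w$ by Lemma \ref{lm.O}.

{\em Step 2: a perturbation of $p$.} Choose $\delta\in(0,1)$ and a compact set
\[
K'\subset K\cap\{\varepsilon\ge\delta\}\cap\{p\le1/\delta\}
\]
with $\lambda_0(K')>0$. Put $\lambda=(\delta/32)\one_{K'}\lambda_0$. By Lemma
\ref{lm.kato}(i), $R\lambda\le1/32$. Take $q_n\in\CC_{K'}$ from Lemma
\ref{lm.cluster} and set
\[
z_n=\delta(q_n-R\lambda),\qquad p_n=p+z_n.
\]
Then $p_n\in\CC_K$, $|z_n|\le\delta$, and $Az_n$ is carried by $K'$. By
\eqref{dom}, the sequences $\{z_n\}$ and $\{|z_n|\}$ are bounded in $\FF_e$.
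They tend to zero in $L^1(\pi)$, and hence weakly in $\FF_e$. In particular,
\begin{equation}\label{jump}
\liminf_n\|p_n\|^2=\|p\|^2+\liminf_n\|z_n\|^2>\|p\|^2.
\end{equation}
Moreover, $\int|z_n|\,d\sigma\to0$ for every $\sigma\in S^{(0)}_0$. Restricting
the finite measure $|\kappa|$ to the members of a generalized nest, we deduce
that $z_n\to0$ in $|\kappa|$-measure. As $\varepsilon>0$ q.e., the sets
$G_n=\{|z_n|>\varepsilon\}$ satisfy $|\kappa|(G_n)\to0$.

{\em Step 3: a correction outside $K'$.} Put $y_n=(z_n-\varepsilon)^+$ and
$y'_n=(-z_n-\varepsilon)^+$. Since $G_n$ does not meet $K'$, Lemma
\ref{lm.kato} gives
\[
-Ay_n\le\one_{G_n}|\kappa|,\qquad-Ay'_n\le\one_{G_n}|\kappa|.
\]
Both functions take values in $[0,1]$. By \eqref{tv} and (R3) they belong to
$\BB$ and tend to zero there. Let $v_n=v+y_n-y_n'$. The function corresponding
to $(p_n,v_n)$ is
\[
w_n=w+\max\{-\varepsilon,\min\{z_n,\varepsilon\}\}.
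\]
By \eqref{osc}, $|f_{w_n}-f_w|\le\omega_\varepsilon\in L^1(E;m)$, so
$(p_n,v_n)\in\XX$. Since $w_n\to w$ in $\pi$-measure, dominated convergence
shows that $f_{w_n}-f_w\to0$ in $L^1(E;m)$. Thus $(p_n,v_n)\to(p,v)$ in $\XX$,
and \eqref{jump} contradicts the continuity of $\Theta$ at $(p,v)$.
\end{proof}

\section{Applications and counterexamples}\label{sec7}

Our first example concerns an operator without the compactness property.

\begin{prz}
Let $J$ be a symmetric probability density on $\BR^d$, $d\ge3$, and let
$Au=J*u-u$. The form is transient and bounded on $L^2(\BR^d;dx)$. If $B$ is a
ball, the functions $\one_B(x)\sin(nx_1)$ have bounded energy but no a.e.
convergent subsequence, so the assumption of \cite{KR3} fails. The paths of $X$
are step functions, so (Q) holds for every $f$ satisfying (A1). By Theorem
\ref{th.ex}, the equation
\[
u-J*u=f(\cdot,u)+h
\]
has a solution for every $h\in L^1(\BR^d;dx)$ and every $f$ satisfying (A1) and
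$yf(x,y)\le0$.
\end{prz}

The next example shows that (O) is strictly weaker than (Q), and that (P)
cannot be omitted from Theorem \ref{th.Q}.

\begin{prz}
Let $A$ be the Dirichlet Laplacian on $E=(-\frac12,\frac12)^d$. For
$\gamma\ge0$ put
\[
f(x,y)=-|x_1|^{-y}\,\big|\log|x_1|\big|^{-\gamma}\quad\mbox{if }x_1\neq0,
\]
and $f(x,y)=0$ if $x_1=0$. Then (A1) and (A2) hold, and $f(\cdot,0)$ is
bounded. The local time of one-dimensional Brownian motion is continuous, and
is immediately positive at the starting point. Hence $N(|f(\cdot,2)|)$ contains
the nonexceptional set $\{x_1=0\}$, and (Q) and (A3$'$) fail. We claim that
\eqref{eq} is solvable for every $\mu\in\RR$ iff $d=1$ and $\gamma\le1$.

For $d\ge2$ this follows from Theorem \ref{th.Q}. If $d=1$, every $w\in\PP$ is
a difference of nonnegative concave functions, so it is bounded and locally
Lipschitz. Therefore $|x|^{-w(x)}$ is comparable with $|x|^{-w(0)}$, and
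\[
\DD(f)=\begin{cases}\{w\in\PP:w(0)<1\},&\gamma\le1,\\
\{w\in\PP:w(0)\le1\},&\gamma>1.\end{cases}
\]
Condition (d) of Theorem \ref{th.iff} holds in the first case and fails in the
second.
\end{prz}

In \cite{K1} systems are solved under the condition
$\langle f(x,y),y\rangle\le g(x)|y|$ and a compactness assumption. In view of
Theorem \ref{th.ex} one may ask whether that assumption is superfluous for
systems too. It is not. The construction below rests on the absence of strong
solutions to Tsirelson's equation in discrete time \cite{Y}. For a related
failure of Brouwer's theorem for random maps see \cite{OO}.

\begin{stw}
There are a regular Dirichlet form on a compact space $E$, with $m(E)=1$ and
$R1$ bounded, and a bounded continuous function $f:E\times\BR^2\to\BR^2$, such
that the system $u=Rf_u$ has no solution.
\end{stw}
\begin{proof}
Let $E=(\{-1,1\}\times\{-\frac12,\frac12\})^{\mathbb N_0}\times\mathbb Z_8$
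with the uniform product probability $m$. We write its points as
$x=((\epsilon_k,c_k)_{k\ge0},j)$. The map
$Tx=((\epsilon_{k+1},c_{k+1})_{k\ge0},j+1)$ preserves $m$. Put $Uu=u\circ T$.
The adjoint $U^*$ averages over the four preimages of a point. Consider the
regular Dirichlet form
\[
\EE(u,v)=(Uu-u,Uv-v)+18(u,v),\quad u,v\in L^2(E;m).
\]
Here $-A=20-U-U^*$ and $R1=1/18$.

Identify $\BR^2$ with $\mathbb C$. Let $\chi(x)=e^{i\pi j/4}$, and let
$\vartheta(x)=\pi/4$ if $\epsilon_0=1$ and $\vartheta(x)=5\pi/4$ otherwise (in
this proof $\pi$ is the usual constant). With $b(r)=\min\{1,(3-r)^+\}$ define
\begin{align*}
\Psi(x,z)&=20(z-T_1(\operatorname{Re}z))+c_0,\\
f(x,\chi(x)z)&=\chi(x)\big(20z-e^{i\vartheta(x)b(|z|)}\Psi(x,z)\big).
\end{align*}
The function $f$ is continuous. It is bounded, because for $|z|\ge3$ the last
bracket equals $20T_1(\operatorname{Re}z)-c_0$.

Suppose that $u=\chi z$ is a solution. It is bounded and satisfies $-Au=f_u$
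a.e., that is,
\[
e^{i\pi/4}(Uz-iU^*z)=e^{i\vartheta b(|z|)}\Psi(\cdot,z).
\]
For $M=\|z\|_{L^\infty}$ this yields $20(M-1)-\frac12\le2M$, so $M<2$. Hence
$b(|z|)=1$ and $Uz-iU^*z=\epsilon_0\Psi(\cdot,z)$. Write $z=s+it$. The
imaginary part of the equation gives $|t|\le1/5$, and then the real part gives
\begin{equation}\label{sys}
|20(s-T_1(s))-(\epsilon_0Us-c_0)|\le1/5.
\end{equation}

If $|Us|>1$, then \eqref{sys} implies that $|s|>1$ and
$\sgn s=\epsilon_0\sgn Us$. If $|s|\le1$, then
$|\epsilon_0Us-c_0|\le1/5$. For given $\epsilon_0$ and $Us$ this is possible
for at most one of the two values of $c_0$. Since $c_0$ is independent of
$(\epsilon_0,Us)$,
\[
m(|s|\le1)\le\tfrac12m(|Us|\le1)=\tfrac12m(|s|\le1).
\]
Thus $|s|>1$ a.e., and $\sigma=\sgn s$ satisfies $\sigma=\epsilon_0U\sigma$. By
iteration, $\sigma=\epsilon_0\cdots\epsilon_nU^{n+1}\sigma$ for every $n$.
Integrating first in $\epsilon_n$, we see that $\sigma$ is orthogonal to every
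function of $j$ and $(\epsilon_k,c_k)_{k<n}$. As $n$ is arbitrary, $\sigma=0$
a.e., which contradicts $|\sigma|=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIMT} F. Andreu, N. Igbida, J.M. Maz\'on, J. Toledo, Obstacle problems
for degenerate elliptic equations with nonhomogeneous nonlinear boundary
conditions, Math. Models Methods Appl. Sci. 18 (2008) 1869--1893.

\bibitem{BG} R.M. Blumenthal, R.K. Getoor, Markov Processes and Potential
Theory, Academic Press, New York, 1968.

\bibitem{BMP} H. Brezis, M. Marcus, A.C. Ponce, Nonlinear elliptic equations
with measures revisited, in: Mathematical Aspects of Nonlinear Dispersive
Equations, Ann. of Math. Stud. 163, Princeton, 2007, pp. 55--109.

\bibitem{BS} H. Brezis, W.A. Strauss, Semi-linear second-order elliptic
equations in $L^1$, J. Math. Soc. Japan 25 (1973) 565--590.

\bibitem{CM} D. Cioranescu, F. Murat, A strange term coming from nowhere, in:
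Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser,
Boston, 1997, pp. 45--93.

\bibitem{DPP} L. Dupaigne, A.C. Ponce, A. Porretta, Elliptic equations with
vertical asymptotes in the nonlinear term, J. Anal. Math. 98 (2006) 349--396.

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, Dirichlet Forms and Symmetric
Markov Processes, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{GM} T. Gallou\"et, J.-M. Morel, Resolution of a semilinear equation in
$L^1$, Proc. Roy. Soc. Edinburgh Sect. A 96 (1984) 275--288.

\bibitem{K1} T. Klimsiak, Right Markov processes and systems of semilinear
equations with measure data, Potential Anal. 44 (2016) 373--399;
arXiv:1503.06403.

\bibitem{K2} T. Klimsiak, Reduced measures for semilinear elliptic equations
involving Dirichlet operators, Calc. Var. Partial Differential Equations 55
(2016), Art. 78.

\bibitem{K3} T. Klimsiak, Location of zeros of non-trivial positive
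supersolutions to Schr\"odinger equations, arXiv:1912.07307.

\bibitem{K4} T. Klimsiak, Nonlinear elliptic equations with self-adjoint
integro-differential operators and measure data under sign condition on the
nonlinearity, Adv. Nonlinear Stud. (2025), doi:10.1515/ans-2023-0153;
arXiv:2111.04393.

\bibitem{KR1} T. Klimsiak, A. Rozkosz, Dirichlet forms and semilinear elliptic
equations with measure data, J. Funct. Anal. 265 (2013) 890--925;
arXiv:1207.2263.

\bibitem{KR2} T. Klimsiak, A. Rozkosz, Semilinear elliptic equations with
measure data and quasi-regular Dirichlet forms, Colloq. Math. 145 (2016)
35--67; arXiv:1307.0717.

\bibitem{KR3} T. Klimsiak, A. Rozkosz, On semilinear elliptic equations with
diffuse measures, NoDEA Nonlinear Differential Equations Appl. 25 (2018);
arXiv:1801.00633.

\bibitem{LS} J.-P. Lepeltier, J. San Mart\'{\i}n, Backward stochastic
differential equations with continuous coefficient, Statist. Probab. Lett. 32
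(1997) 425--430.

\bibitem{OO} G. Ochs, V.I. Oseledets, Topological fixed point theorems do not
hold for random dynamical systems, J. Dynam. Differential Equations 11 (1999)
583--593.

\bibitem{OP1} L. Orsina, A.C. Ponce, Semilinear elliptic equations and systems
with diffuse measures, J. Evol. Equ. 8 (2008) 781--812.

\bibitem{OP2} L. Orsina, A.C. Ponce, On the nonexistence of Green's function
and failure of the strong maximum principle, J. Math. Pures Appl. 134 (2020)
72--121; arXiv:1808.07267.

\bibitem{W} P. Wittbold, Nonlinear diffusion with absorption, Potential Anal. 7
(1997) 437--465.

\bibitem{Y} M. Yor, Tsirel'son's equation in discrete time, Probab. Theory
Related Fields 91 (1992) 135--152.

\end{thebibliography}

\end{document}
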